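\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rea}{\operatorname{Re}}

\title{\textbf{Classification of minimal model defect flows\\ in the asymptotic semiring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrosino, Konechny, Runkel and Watts showed that infrared limits of holomorphically perturbed defects obey functional relations in an asymptotic semiring. For the $(1,3)$-perturbation in the minimal model $M(p,q)$ they found one solution and left its uniqueness open. For every non-unitary minimal model we classify the solutions which have the convexity forced on entire functions of finite order. They correspond to polynomials of degree $q-2$ with a $\mathbb Z_{q-p}$ symmetry and with $su(2)$ fusion data at their zeros. Up to a rescaling of the coupling and one twist by the invertible defect, the known solution is the only non-constant one, unless $p\ge4$ and $q-p$ divides $p-2$ or $p-3$. In those models, beginning with $M(5,7)$ and $M(5,8)$, there are continuous families of further solutions. Nothing is assumed about the number or position of the anti-Stokes rays.
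\end{abstract}

\tableofcontents

\section{Introduction}

A topological line defect in a two-dimensional conformal field theory stays translation invariant when it is perturbed by a holomorphic field, and the perturbed defects can still be fused. Ambrosino, Konechny, Runkel and Watts \cite{AKRW} use this to constrain where such perturbations flow. They assume that at large coupling $\lambda=Re^{\ii\theta}$ a perturbed defect operator behaves as $D^\infty(\theta)\exp(u(\theta)R^\alpha)$, with $D^\infty$ topological. They then show that passing to the pair $[D^\infty(\theta),\Rea u(\theta)]$ is a homomorphism to their \emph{asymptotic semiring}. Every fusion identity thereby becomes an equation for the endpoints of the flows.

Their main application is the $(1,3)$-perturbation of the defects $D_{(1,s)}$ in the diagonal minimal model $M(p,q)$. They give one solution of the equations, with a proof for $q>2p$ and a sketch for $\frac43p<q<2p$. They prove uniqueness when each defect is assumed to have a single anti-Stokes ray, which forces $p=2$, and leave the general case open. A solution predicts a flow only to the extent that it has no competitors, so we ask:
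\begin{quote}
What are all the solutions, and when do they determine the endpoints?
\end{quote}
We answer this for all non-unitary minimal models. Throughout, $p\ge2$ and $q$ are coprime, and
\begin{equation}\label{eq:constants}
n=q-p\ge2\ ,\qquad \alpha=\frac{q}{2n}\ ,\qquad \gamma=\frac{\pi p}{q}\ ,\qquad \beta=\alpha\gamma\ .
\end{equation}
Thus $q\ge5$, $\alpha(\pi-\gamma)=\frac\pi2$ and $\cos\beta\neq0$. The whole range $q>\frac43p$ considered in \cite{AKRW} is included.

\smallskip\noindent
\textbf{Convexity.}
The equations alone have infinite-dimensional families of solutions (Remark~\ref{rem:needed}), so some analytic input is needed. We use only that the defect operators are entire in $\lambda$ of finite order. This makes the exponent $\Rea u(\theta)$ trigonometrically convex, and it allows $D^\infty$ to jump only where the exponent has a kink. We call solutions with these two properties \emph{convex}.

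\smallskip\noindent
\textbf{The classification.}
Let $F$ be a commutative fusion rule semiring, that is, the $\mathbb Z_{\ge0}$-span of the basis of a commutative fusion ring. Let $G\in F$ satisfy $G^2=1$. For a minimal model, $F$ is the semiring of topological defects and $G=D_{(1,q-1)}=D_{(p-1,1)}$. A \emph{label of rank $m$} is a semiring homomorphism $\Phi$ from the fusion rules of $su(2)$ at level $m-2$ to $F$. We write $\Phi(r)$, $1\le r\le m-1$, for the image of the $r$-dimensional representation.

\begin{theorem}\label{thm:class}
The convex solutions of the functional relations in the asymptotic semiring of $F$ are in bijection with the pairs $(P,\Phi)$, where
\begin{equation}\label{eq:P}
P(y)=y^{q-2}+c_1y^{q-2-n}+\dots+c_Ny^{q-2-Nn}\ ,\qquad N=\Big\lfloor\frac{q-2}{n}\Big\rfloor\ ,\quad c_k\in\mathbb C\ ,
\end{equation}
and $\Phi$ assigns to each zero $v$ of $P$, of order $m_v-2$, a label $\Phi_v$ of rank $m_v$. The assignment must be invariant under $y\mapsto e^{2\pi\ii/n}y$ and satisfy $\prod_v\Phi_v(m_v-1)=G$. Rescaling the coupling by $\lambda\in\mathbb C^\times$ acts as $c_k\mapsto\lambda^kc_k$.
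\end{theorem}

The solution attached to $(P,\Phi)$ is given by \eqref{eq:wP} and \eqref{eq:DPhi}. The proof rests on one observation. At each angle the exponents are the distances in a planar tree, and convexity forces $q-3$ of them, selected by the tree, to be pure sinusoids over the following half-period (Lemma~\ref{lem:rigid}).

\smallskip\noindent
\textbf{Minimal models.}
Let $f$ be the $2\pi$-periodic function with $f(t)=\cos(\alpha(t-\pi))/\cos\beta$ on $[0,2\pi]$. Let $\nu_s(\theta)$ be the number of multiples of $2\pi$ in $(\theta-s\gamma,\theta+s\gamma)$, and set $r_s=\min(\max(\nu_s,1),p-1)$. The \emph{standard solution} is
\begin{equation}\label{eq:standard}
\cX_s=\big[D_{(r_s(\theta),1)},\,x_s(\theta)\big]\ ,\qquad
x_s(\theta)=\begin{cases}
\dfrac{2\sin((s-1)\beta)}{\cos\beta}\cos(\alpha\theta)&;\ s\gamma<\pi\ ,\\[1.5ex]
f(\theta-s\gamma)+f(\theta+s\gamma)&;\ \pi<s\gamma<(p-1)\pi\ ,\\[.5ex]
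x_{q-s}(\theta+p\pi)&;\ s\gamma>(p-1)\pi\ ,
\end{cases}
\end{equation}
for $|\theta|\le\pi$. This is the solution of \cite[Sec.\,4.3]{AKRW}, with $a_2=2\tan\beta$ in their notation. Its \emph{twist} has the same exponents and the defects
\begin{equation}\label{eq:twist}
G^{\,p(s-1)+q(r_s(\theta)-1)}\,D_{(r_s(\theta),1)}\ .
\end{equation}
We call $M(p,q)$ \emph{exceptional} if $p\ge4$ and $n$ divides $p-2$ or $p-3$. No model with $q\ge2p-1$ is exceptional. The models $M(5,7)$ and $M(p,2p-2)$, for odd $p\ge5$, are exceptional and lie in the range $q>\frac43p$.

\begin{theorem}\label{thm:mm}
The convex solutions for $M(p,q)$ are exactly the following.
\begin{enumerate}
\item[(a)] The constant solution $\cX_s=[D_{(1,s)},0]$ and, for even $q$, also $[G^{s-1}D_{(1,s)},0]$.
\item[(b)] The rescalings of the standard solution and of its twist. These two coincide if and only if $p\in\{2,4\}$.
\item[(c)] In exceptional models only, the solutions with $P$ square-free. They depend on $N\ge2$ complex parameters, and all their asymptotic defects are $1$ or $G$.
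\end{enumerate}
\end{theorem}

\smallskip\noindent
\textbf{Defect flows.}
Theorems~\ref{thm:class} and~\ref{thm:mm} are unconditional statements about the functional relations. To apply them to the perturbed operators $\cD_{(1,s)}(\lambda)$ we need two hypotheses. The operators preserve the finite-dimensional energy eigenspaces $\cH_\Delta$, and limits are taken on each of these.
\begin{enumerate}
\item[(H1)] On each $\cH_\Delta$ the operator $\cD(\lambda)$ is an entire function of finite order.
\item[(H2)] For almost every $\theta$ there are $u(\theta)\in\mathbb C$ and a non-zero topological defect $D^\infty(\theta)$ with $e^{-u(\theta)R^\alpha}\cD(Re^{\ii\theta})\to D^\infty(\theta)$ as $R\to\infty$.
\end{enumerate}
Hypothesis (H2) is weaker than the $\alpha$-asymptotics of \cite{AKRW}, since it says nothing about the dependence on $\theta$. Hypothesis (H1) is not among their assumptions. It is the behaviour expected of the closely related transfer operators of \cite{BLZ}. We prove neither hypothesis here.

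\begin{theorem}\label{thm:flow}
Suppose that the $\cD_{(1,s)}(\lambda)$ satisfy (H1) and (H2). Then they have $\alpha$-asymptotics, with finitely many anti-Stokes rays, and converge uniformly in closed subsectors between these rays. Suppose also that $\cD_{(1,2)}(\lambda)$ is not constant, and that either the model is not exceptional or some endpoint is non-invertible. Then, after one rescaling of $\lambda$, all flows are given by the standard solution, or all are given by its twist.
\end{theorem}

\smallskip\noindent
\textbf{Lee-Yang example.}
In $M(2,5)$ we have $P=y^3+c_1$ and $G=1$. Under (H1) and (H2), a non-trivial flow of the Lee-Yang defect therefore has exactly one anti-Stokes ray and ends on the identity defect. In \cite{AKRW} the existence of just one ray is an input from numerics. Only the position of the ray and the overall scale remain undetermined here.

\smallskip\noindent
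\textbf{Earlier work.}
The functional relations were derived for defects in \cite{Runkel}. The companion paper \cite{AKRW2} of \cite{AKRW} treats subleading terms and other perturbations, and points out connections with friezes and cluster algebras. It assumes throughout that there are finitely many anti-Stokes rays.

The passage from a polynomial to a frieze of exponentially growing functions is the WKB analysis of Stokes data \cite{Sibuya,GMN,Allegretti}. The polynomial $y^{p-2}(y^n+c_1)$ behind the standard solution is the potential of the ODE/IM correspondence \cite{DT,BLZ2} after a change of variable, and infrared limits of chiral defects are read off from such potentials in \cite{GLW}. Our result goes in the opposite direction. No differential equation is assumed, and the polynomial is recovered from the relations. The reconstruction uses the strip decompositions familiar from stability conditions \cite{BS,HKK}.

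\paragraph{Outline.}
Section~\ref{sec:frieze} puts the relations into frieze form and derives convexity. Section~\ref{sec:class} proves Theorem~\ref{thm:class}. Section~\ref{sec:mm} specialises to minimal models and proves Theorems~\ref{thm:mm} and~\ref{thm:flow}. Section~\ref{sec:outlook} lists what remains open.

\section{Friezes in the asymptotic semiring}\label{sec:frieze}

\subsection{The functional relations}

We recall the definition from \cite[Sec.\,3.1]{AKRW}. The semiring $F_{\max}$ consists of a zero element and the pairs $(D,x)$ with $D\in F\setminus\{0\}$ and $x\in\mathbb R$. The product is $(D,x)(D',x')=(DD',x+x')$. The sum is the pair with the larger exponent, or $(D+D',x)$ if $x=x'$. The asymptotic semiring $\cA(F)$ consists of the functions $\mathbb R/2\pi\mathbb Z\to F_{\max}$, modulo changes at finitely many angles. Rescaling the coupling by $\lambda$ acts as
\[
[D(\theta),x(\theta)]\ \longmapsto\ \big[D(\theta+\arg\lambda),\,|\lambda|^\alpha x(\theta+\arg\lambda)\big]\ .
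\]

Let $T_s(\lambda)$ be the class of the perturbed defect $D_{(1,s)}$ in the Grothendieck ring, and let $\zeta=e^{\ii\gamma}$. By \cite{Runkel} and \cite[Sec.\,4.1]{AKRW} these classes commute and satisfy $T_1=1$, $T_{q-1}=G$, and
\begin{equation}\label{eq:Tsys}
T_2(\lambda)T_s(\zeta^s\lambda)=T_{s-1}(\zeta^{s+1}\lambda)+T_{s+1}(\zeta^{s-1}\lambda)\ ,\qquad GT_s(\lambda)=T_{q-s}(\zeta^q\lambda)\ ,
\end{equation}
the first for $2\le s\le q-2$. For integers $i<j<i+q$ put $W_{ij}=T_{j-i}(\zeta^{i+j}\lambda)$. The following is the usual determinant description of a frieze \cite{Coxeter}.

\begin{lemma}\label{lem:frieze}
For $i<j<k<l<i+q$ we have
\begin{equation}\label{eq:frieze}
W_{i,i+1}=1\ ,\qquad W_{j,i+q}=G\,W_{ij}\ ,\qquad W_{ik}W_{jl}=W_{ij}W_{kl}+W_{il}W_{jk}\ .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities are immediate. Define vectors by $e_0=(1,0)$, $e_1=(0,1)$ and $e_{i-1}+e_{i+1}=W_{i-1,i+1}e_i$. Then $\det(e_i,e_{i+1})=1$ and $\det(e_{i-1},e_{i+1})=W_{i-1,i+1}$. The T-system in \eqref{eq:Tsys} reads $W_{i-1,i+1}W_{ij}=W_{i+1,j}+W_{i-1,j}$, so $W_{ij}=\det(e_i,e_j)$ by induction on $j-i$. The third identity is the Pl\"ucker relation.
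\end{proof}

The relations \eqref{eq:frieze} involve no subtraction, so every semiring homomorphism preserves them. We refer to the third as the \emph{Ptolemy relation}. It includes the T-system and, for the indices $(i,i+1,j,j+1)$, the Hirota equation.

\begin{definition}\label{def:solution}
A \emph{solution} is a tuple $\cX_1,\dots,\cX_{q-1}\in\cA(F)$ such that $W_{ij}(\theta)=\cX_{j-i}(\theta+(i+j)\gamma)$ satisfies \eqref{eq:frieze}, with $G$ standing for $[G,0]$.
\end{definition}

We mostly use the \emph{phase} $\varphi=\alpha\theta$ as the variable, and write $W_{ij}=(D_{ij},w_{ij})$. Since $\pi/\alpha=2\pi-2\gamma$, a solution satisfies
\begin{align}
W_{ij}(\varphi+\pi)&=W_{i-1,j-1}(\varphi)\ ,\label{eq:half}\\
W_{ij}(\varphi+\pi q/n)&=W_{ij}(\varphi)\ .\label{eq:period}
\end{align}
Conversely, a family with these two properties has $W_{i+1,j+1}(\theta)=W_{ij}(\theta+2\gamma)$. It is therefore of the form in Definition~\ref{def:solution}, with $\cX_s(\theta)=W_{0s}(\theta-s\gamma)$.

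\subsection{Convexity}

A continuous function $g(\varphi)$ is \emph{trigonometrically convex} if $\mu=g''+g$ is a non-negative measure. The points in the support of $\mu$ are its \emph{kinks}. On an interval without kinks $g$ is \emph{sinusoidal}, that is, of the form $\Rea(ze^{\ii\varphi})$. Integration by parts gives
\begin{equation}\label{eq:width}
g(\varphi)+g(\varphi+\pi)=\int_\varphi^{\varphi+\pi}\sin(\psi-\varphi)\,d\mu(\psi)\ .
\end{equation}
Hence the left hand side vanishes if and only if $g$ has no kink in $(\varphi,\varphi+\pi)$.

\begin{definition}
An element of $\cA(F)$ is \emph{convex} if it has a representative $(D,x)$ in which $x$ is trigonometrically convex in $\varphi$ and $D$ is locally constant away from the kinks of $x$. A solution is convex if each $\cX_s$ is.
\end{definition}

\begin{remark}\label{rem:needed}
Without convexity there is no uniqueness. Multiply all exponents of a solution by a positive step function of $\theta$ with period $\pi/q$. This commutes with the shifts by $\gamma$, so it gives another solution, whose exponents are still piecewise sinusoidal.
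\end{remark}

The next proposition applies to any perturbed defect. It shows that under (H1) the homomorphism of \cite[Sec.\,3.2]{AKRW} takes convex values.

\begin{proposition}\label{prop:PL}
Let $\cD(\lambda)$ satisfy (H1) and (H2), and call $\theta$ \emph{good} if the limit in (H2) exists. There is a function $x$, trigonometrically convex in $\varphi$, which equals $\Rea u$ at all good angles. If $x(\theta)=\Rea(ze^{\ii\alpha\theta})$ on an open interval $I$, then $e^{-z\lambda^\alpha}\cD(\lambda)$ converges to a single topological defect, uniformly in closed subsectors over $I$.
\end{proposition}

\begin{proof}
Restrict to any finite sum of the $\cH_\Delta$ on which the topological defects act faithfully. Take good angles $\theta_1<\theta_2$ so close that $\pi/(\theta_2-\theta_1)$ exceeds both $\alpha$ and the order of $\cD$. Choose $z$ with $\Rea(ze^{\ii\alpha\theta_k})=\Rea u(\theta_k)$ for $k=1,2$. Then $e^{-z\lambda^\alpha}\cD(\lambda)$ is bounded on the two rays, and hence between them by the Phragm\'en--Lindel\"of principle. Finitely many such sectors cover the plane, so $\cD$ has finite type at order $\alpha$.

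The indicator $x(\theta)=\limsup_R R^{-\alpha}\log\|\cD(Re^{\ii\theta})\|$ is the maximum of the indicators of the non-zero matrix entries. It is therefore continuous and trigonometrically convex \cite[Lecture 8]{Levin}. It equals $\Rea u$ at good angles, and so does not depend on the subspace chosen.

Now let $x=\Rea(ze^{\ii\alpha\theta})$ on $I$. The same argument shows that $K(\lambda)=e^{-z\lambda^\alpha}\cD(\lambda)$ is bounded in closed subsectors over $I$. On a good ray $K=e^{\ii\kappa R^\alpha}(D^\infty+o(1))$ with $\kappa$ real. Cauchy's estimate gives $\partial_RK=O(1/R)$. If $\kappa\ne0$, the prefactor changes sign between radii whose ratio tends to $1$, which contradicts this estimate. So $K$ converges along the ray, and Montel's theorem gives uniform convergence in closed subsectors.
\end{proof}

\section{Classification of convex solutions}\label{sec:class}

We set the periodicity \eqref{eq:period} aside until Section~\ref{sec:period}. A \emph{convex path} is a family of $F_{\max}$-valued functions $W_{ij}(\varphi)$ on $\mathbb R$, considered up to changes on a discrete set, which are convex in the above sense and satisfy \eqref{eq:frieze} and \eqref{eq:half}. A \emph{tropical path} is a family of trigonometrically convex functions with $w_{ij}(\varphi+\pi)=w_{i-1,j-1}(\varphi)$ and
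\begin{equation}\label{eq:trop}
w_{i,i+1}=0\ ,\qquad w_{j,i+q}=w_{ij}\ ,\qquad w_{ik}+w_{jl}=\max(w_{ij}+w_{kl},\,w_{il}+w_{jk})\ .
\end{equation}
By continuity, the exponents of a convex path form a tropical path.

\subsection{Trees and rigidity}

A \emph{planar tree} is a tree in a disc with $q$ leaves, labelled counterclockwise by $\mathbb Z/q\mathbb Z$, whose other vertices have valence at least three. From now on \emph{vertex} means one of the latter. Inner edges have positive lengths, and edges ending on a leaf have arbitrary real lengths. The region between the leaves $a-1$ and $a$ is the \emph{face} $a$. Two faces \emph{touch} if they share a vertex.

Real numbers $w_{ij}$ satisfy the last two conditions in \eqref{eq:trop} if and only if they are the distances between the leaves of a planar tree, and this tree is unique. This is the planar case of the four-point theorem \cite{SS,SW}. For four leaves $i<j<k<l<i+q$ there are three possibilities:
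\begin{itemize}
\item An edge separates $i,j$ from $k,l$. Then $w_{il}+w_{jk}$ is the strictly larger term in \eqref{eq:trop}.
\item An edge separates $j,k$ from $l,i$. Then $w_{ij}+w_{kl}$ is strictly larger.
\item The leaves lie in four different branches at one vertex. Then the two terms are equal.
\end{itemize}
Since $w_{a-1,a}=w_{b-1,b}=0$, the sum $w_{ab}+w_{a-1,b-1}$ is twice the distance between the boundaries of the faces $a$ and $b$. It vanishes exactly when they touch.

We also regard the pairs $(a,b)$ as sides and diagonals of a $q$-gon. The pairs of faces which share an inner edge form a dissection of this polygon. Its cells correspond to the vertices of the tree, and two faces touch exactly when they are corners of a common cell.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $w$ be a tropical path.
\begin{enumerate}
\item[(i)] If the faces $a$ and $b$ touch at the phase $\varphi_0$, then $w_{ab}$ is sinusoidal on $[\varphi_0,\varphi_0+\pi]$.
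\item[(ii)] Each $w_{ij}$ has only finitely many kinks in a bounded interval.
\item[(iii)] Two tropical paths which agree near one phase agree everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_{ab}(\varphi_0)+w_{ab}(\varphi_0+\pi)=w_{ab}(\varphi_0)+w_{a-1,b-1}(\varphi_0)=0$, so (i) follows from \eqref{eq:width}.

Refine the dissection at $\varphi_0$ to a triangulation. Its $q-3$ diagonals are touching pairs, so their exponents are sinusoidal on $[\varphi_0,\varphi_0+\pi]$. Any diagonal is reached from this triangulation by flips. By \eqref{eq:trop}, every $w_{ij}$ is thus obtained from these sinusoids by a fixed finite sequence of sums, differences and maxima. This proves (ii) and (iii) on $[\varphi_0,\varphi_0+\pi]$, and the shift by $\pi$ extends them to $\mathbb R$.
\end{proof}

\subsection{Exponents from polynomials}

Let $P$ be a polynomial of degree $q-2$ which is monic and centred, meaning that its zeros sum to zero. At the phase $\varphi$, a curve is \emph{vertical} if $\Rea(e^{\ii\varphi}\int\!\sqrt P\,dy)$ is constant along it. We use three standard facts about the differential $P\,dy^2$; see \cite{Strebel}, \cite[Sec.\,3]{DGT}, \cite[Secs.\,2.4, 2.5]{HKK} and, for simple zeros, \cite[Prop.\,4.9]{BS}.

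\begin{enumerate}
\item[(Q1)] Collapse each vertical trajectory to a point, identifying trajectories which meet at a zero. With the distance $d_\varphi$ induced by $|\Rea(e^{\ii\varphi}\sqrt P\,dy)|$, the quotient is a planar tree with $q$ infinite ends. The end $i$ is the image of a half-plane, which contains all large $y$ with $\arg y$ near $2(\pi i-\varphi)/q$. Vertical trajectories escape along the $q$ intermediate directions, one for each face.

\item[(Q2)] Two points $y,y'$ are joined by a unique geodesic of the metric $|P||dy|^2$. It is a chain of straight segments, with periods $z_k=\int\!\sqrt P\,dy$. For every $\varphi$ it projects to the tree without backtracking, so
\[
d_\varphi(y,y')=\textstyle\sum_k|\Rea(e^{\ii\varphi}z_k)|\ .
\]

\item[(Q3)] Call $\varphi$ \emph{generic} if no vertical trajectory joins two zeros. This excludes finitely many phases modulo $\pi$. At a generic phase the vertices of the tree are the zeros of $P$. A zero of order $m-2$ emits $m$ vertical rays, one towards each of its faces. Each inner edge $e$ is the image of a strip with a period $Z_e$ between its two zeros, and has length $\Rea(e^{\ii\varphi}Z_e)$. The shape of the tree and the $Z_e$ are locally constant in $\varphi$. Conversely, every shape and every choice of $Z_e$ with $\Rea(e^{\ii\varphi}Z_e)>0$ arises from exactly one monic centred $P$, obtained by gluing the strips and $q$ half-planes along the tree.
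\end{enumerate}

Let $S(y)\sim\frac2qy^{q/2}$ be a primitive of $\sqrt P$ on the universal cover of a neighbourhood of infinity. On this cover choose, for each $i\in\mathbb Z$, a distant point $y_i$ in the direction of the end $i$, with $y_{i+q}$ lying over the same point as $y_i$. Put
\[
\rho_i(\varphi)=(-1)^i\Rea\big(e^{\ii\varphi}S(y_i)\big)\ .
\]
Near infinity, $y_i$ and $y_{i+1}$ are joined by a path along which $\Rea(e^{\ii\varphi}S)$ is strictly monotone. Hence
\begin{equation}\label{eq:adjacent}
d_\varphi(y_i,y_{i+1})=\rho_i+\rho_{i+1}\ .
\end{equation}
We call $S$ \emph{admissible} if $S(e^{2\pi\ii}y)=(-1)^qS(y)$. In that case $\rho_{i+q}=\rho_i$, and we define
\begin{equation}\label{eq:wP}
w^{P,S}_{ij}(\varphi)=d_\varphi(y_i,y_j)-\rho_i(\varphi)-\rho_j(\varphi)\ .
\end{equation}
Moving $y_i$ within its half-plane changes $d_\varphi$ and $\rho_i$ by the same amount, so \eqref{eq:wP} does not depend on the chosen points.

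\begin{proposition}\label{prop:exp}
The map $(P,S)\mapsto w^{P,S}$ is a bijection from monic centred polynomials with an admissible primitive to tropical paths.
\end{proposition}

\begin{proof}
The relations \eqref{eq:trop} hold for $w^{P,S}$ by (Q1) and \eqref{eq:adjacent}. Replacing $\varphi$ by $\varphi+\pi$ leaves the trajectories unchanged and turns the end $i-1$ into the end $i$, which gives the shift relation. Locally in $\varphi$ the $y_i$ can be held fixed. Then $\rho_i$ is sinusoidal, and $d_\varphi(y_i,y_j)$ is trigonometrically convex by (Q2). So $w^{P,S}$ is a tropical path.

Let $w$ be any tropical path. By Lemma~\ref{lem:rigid}\,(ii) there is an interval of phases on which all $w_{ij}$ are sinusoidal and the shape of the tree is constant. The inner edge lengths are linear combinations of the $w_{ij}$, so they have the form $\Rea(e^{\ii\varphi}Z_e)$. Let $P$ be the polynomial provided by (Q3). On a smaller interval its tree differs from that of $w$ only in the lengths at the leaves. Thus
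\[
w_{ij}=d_\varphi(y_i,y_j)-\tilde\rho_i-\tilde\rho_j
\]
with sinusoidal $\tilde\rho_i=\tilde\rho_{i+q}$. Comparing $w_{i,i+1}=0$ with \eqref{eq:adjacent} gives $\tilde\rho_i-\rho_i=(-1)^i\Rea(e^{\ii\varphi}z)$ for a constant $z$. Adding $z$ to $S$ achieves $\rho_i=\tilde\rho_i$.

The difference $S(e^{2\pi\ii}y)-(-1)^qS(y)$ is a constant. It vanishes because $\rho_{i+q}=\rho_i$ on an interval of phases, so $S$ is admissible. Now $w$ and $w^{P,S}$ agree on an interval, and hence everywhere by Lemma~\ref{lem:rigid}\,(iii).

For injectivity, $w^{P,S}$ determines the tree and the $Z_e$ at generic phases, hence $P$. It then determines the $\rho_i$, hence $S$.
\end{proof}

\subsection{Asymptotic defects from labels}

Since $F$ embeds in a ring, a label of rank $m$ is the same as a sequence $\Phi(1)=1,\Phi(2),\dots,\Phi(m-1)$ in $F$ with
\begin{equation}\label{eq:label}
\Phi(2)\Phi(r)=\Phi(r-1)+\Phi(r+1)\quad(2\le r\le m-1)\ ,\qquad\Phi(m):=0\ .
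\end{equation}
Put $J=\Phi(m-1)$. The $su(2)$ fusion rules give $J^2=1$, $J\Phi(r)=\Phi(m-r)$ and, for $A,B,C\ge1$ with $A+B+C<m$,
\begin{equation}\label{eq:su2}
\Phi(A+B)\Phi(B+C)=\Phi(A)\Phi(C)+\Phi(B)\Phi(A+B+C)\ .
\end{equation}

A \emph{labelling} of $P$ assigns to each zero $v$ a label $\Phi_v$ of rank $m_v$, such that $\prod_vJ_v=G$. At a generic phase let $\nu_v(i,j)$ be the number of faces of $v$ among $i+1,\dots,j$. Define
\begin{equation}\label{eq:DPhi}
D^\Phi_{ij}(\varphi)=\prod_v\Phi_v\big(r_v(i,j)\big)\ ,\qquad r_v=\min\big(\max(\nu_v,1),m_v-1\big)\ .
\end{equation}

\begin{proposition}\label{prop:def}
The convex paths with exponents $w^{P,S}$ are exactly the $(D^\Phi,w^{P,S})$. Different labellings give different paths.
\end{proposition}

We prove this in two lemmas.

\begin{lemma}\label{lem:exist}
For every labelling, $(D^\Phi,w^{P,S})$ is a convex path.
\end{lemma}

\begin{proof}
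The relations $D^\Phi_{i,i+1}=1$ and \eqref{eq:half} are clear. Passing from $(i,j)$ to $(j,i+q)$ replaces $r_v$ by $m_v-r_v$, and so multiplies $D^\Phi$ by $\prod_vJ_v=G$.

\smallskip\noindent
\emph{Ptolemy relation.} For a vertex $v$, let $A,B,C,E$ count its faces in $(i,j]$, $(j,k]$, $(k,l]$ and $(l,i+q]$. Write $\langle\nu\rangle$ for $\Phi_v$ evaluated at the truncation of $\nu$ in \eqref{eq:DPhi}. The contributions of $v$ to $D_{ik}D_{jl}$, $D_{ij}D_{kl}$ and $D_{il}D_{jk}$ are
\[
\langle A+B\rangle\langle B+C\rangle\ ,\qquad\langle A\rangle\langle C\rangle\ ,\qquad\langle A+B+C\rangle\langle B\rangle\ .
\]
The first equals the third if $AC=0$. It equals the second if $BE=0$, where for $E=0$ one uses $\langle m_v-\nu\rangle=J_v\langle\nu\rangle$ and $J_v^2=1$.

If an edge separates $i,j$ from $k,l$, then $AC=0$ at every vertex, and the third product is the dominant one. If an edge separates $j,k$ from $l,i$, then $BE=0$ at every vertex, and the second is dominant. Otherwise the leaves lie in four branches at a vertex $v_0$. There $A,B,C,E\ge1$ and \eqref{eq:su2} applies. The faces of any other vertex lie in at most two consecutive intervals. Such a vertex has $AC=BE=0$ and contributes equally to all three products. So the relation holds in each case.

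\smallskip\noindent
\emph{Constancy between kinks.} Suppose that $\varphi_*$ is not a kink of $w_{ij}$. By (Q2), no segment of the geodesic from $y_i$ to $y_j$ is vertical at $\varphi_*$. Extend the geodesic to infinity by straight rays transverse to the vertical direction in the half-planes $i$ and $j$. For all $\varphi$ near $\varphi_*$, the resulting fixed curve $\ell$ projects injectively to the tree. It cuts the plane in two, and the directions of the faces $i+1,\dots,j$ lie on one side, which we call inner.

Let $\varphi$ be generic and close to $\varphi_*$. The vertical rays from a zero $v$ all project to the same point of the tree, so their union meets $\ell$ at most once. If $v\notin\ell$, all but at most one of them stay on the side of $v$. Then $r_v=m_v-1$ if this is the inner side, and $r_v=1$ otherwise. If $v\in\ell$, then $\nu_v$ is the number of vertical directions in the inner angle of $\ell$ at $v$. This number does not change, because no segment of $\ell$ becomes vertical. Hence every $r_v(i,j)$ is constant near $\varphi_*$.
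\end{proof}

\begin{lemma}\label{lem:unique}
If $(D,w^{P,S})$ is a convex path, then $D=D^\Phi$ for exactly one labelling $\Phi$.
\end{lemma}

\begin{proof}
Fix a generic phase $\varphi_0$. All $D_{ij}$ are constant near $\varphi_0$, and in the first three steps they are evaluated there.

\smallskip\noindent
\emph{Step 1: touching faces.} Faces $a,b$ which touch at $\varphi_0$ also touch at nearby phases. By Lemma~\ref{lem:rigid}\,(i), $w_{ab}$ has no kink in a neighbourhood of $[\varphi_0,\varphi_0+\pi]$, so $D_{ab}$ is constant there. Then \eqref{eq:half} gives
\begin{equation}\label{eq:touch}
D_{ab}=D_{a-1,b-1}\ .
\end{equation}
If the faces share an inner edge, that edge separates the leaves $a,b-1$ from $b,a-1$. The Ptolemy relation for these four leaves gives $D_{a-1,b-1}D_{ab}=1$. Therefore $D_{ab}^2=1$ whenever the faces $a$ and $b$ share an edge.

\smallskip\noindent
\emph{Step 2: the label of a vertex.} Let $v$ have the faces $a_1<\dots<a_m$, and extend by $a_{k+m}=a_k+q$. The $k$-th branch at $v$ carries the leaves $a_k,\dots,a_{k+1}-1$. Put $K_k=D_{a_k,a_{k+1}}$, so that $K_k^2=1$. For $a_{k+1}\le j<a_k+q$ we have
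\begin{equation}\label{eq:slide}
D_{a_{k+1}-1,\,j}=K_k\,D_{a_k,\,j}\ .
\end{equation}
This is immediate if $a_k=a_{k+1}-1$ or $j=a_{k+1}$. Otherwise it is the Ptolemy relation for $a_k,a_{k+1}-1,a_{k+1},j$, where an edge separates the first two leaves from the last two. By the second relation in \eqref{eq:frieze}, the same rule holds for the second index. Combining this with \eqref{eq:touch},
\[
D_{a_{k+1},a_{l+1}}=D_{a_{k+1}-1,\,a_{l+1}-1}=K_kK_l\,D_{a_k,a_l}\ .
\]
It follows that
\begin{equation}\label{eq:recover}
\Phi_v(r):=D_{a_k,a_{k+r}}\,K_kK_{k+1}\cdots K_{k+r-1}\qquad(1\le r\le m-1)
\end{equation}
does not depend on $k$. Clearly $\Phi_v(1)=1$.

For $2\le r\le m-2$, the leaves $a_{k-1},a_k,a_{k+1},a_{k+r}$ lie in four different branches. Their Ptolemy relation, multiplied by $(K_{k-1}K_k)(K_k\cdots K_{k+r-1})$, is \eqref{eq:label}. The second relation in \eqref{eq:frieze} gives
\begin{equation}\label{eq:J}
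\Phi_v(m-r)=J_v\Phi_v(r)\ ,\qquad J_v=G\,K_1\cdots K_m\ .
\end{equation}
This yields \eqref{eq:label} for $r=m-1$ as well, so $\Phi_v$ is a label.

\smallskip\noindent
\emph{Step 3: comparison at $\varphi_0$.} We claim that $K_k$ is the product of the $J_{v'}$ over the vertices $v'$ in the $k$-th branch. If the branch is a single leaf, both sides are $1$. Otherwise let $v'$ be the neighbour of $v$ in the branch. Seen from $v'$, the branch containing $v$ has the factor $D_{a_{k+1},a_k+q}=GK_k$. By \eqref{eq:J} at $v'$, $K_k$ is $J_{v'}$ times the factors of the other branches at $v'$. The claim follows by induction on the size of the branch. With \eqref{eq:J} it gives $\prod_vJ_v=G$, so $\Phi$ is a labelling.

Now evaluate \eqref{eq:DPhi} at $(a_k,a_{k+r})$. The vertex $v$ contributes $\Phi_v(r)$. A vertex $v'$ in one of the branches $k,\dots,k+r-1$ contributes $J_{v'}$, and every other vertex contributes $1$. Comparing with \eqref{eq:recover} shows that $D^\Phi=D$ on all touching pairs. The same evaluation shows that \eqref{eq:recover}, applied to any $D^{\Phi'}$, returns $\Phi'$. So the labelling is unique.

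\smallskip\noindent
\emph{Step 4: all phases.} By Lemma~\ref{lem:exist} and Step 1, the two paths agree on $[\varphi_0,\varphi_0+\pi]$ for every pair which touches at $\varphi_0$. Any other pair $(i,j)$ crosses some diagonal $(a,b)$ of the dissection at $\varphi_0$. On this interval $W_{ab}$ is invertible, since $D_{ab}^2=1$. The Ptolemy relation thus expresses $W_{ij}$ through $W_{ab}$ and the four pairs joining $i$ or $j$ to $a$ or $b$. Each of these crosses fewer diagonals of the dissection than $(i,j)$. By induction the paths agree on the interval, and by \eqref{eq:half} they agree everywhere.
\end{proof}

\subsection{Periodicity}\label{sec:period}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Propositions~\ref{prop:exp} and~\ref{prop:def}, convex paths correspond bijectively to triples $(P,S,\Phi)$. For $t>0$ and $\xi\in\mathbb R$, move the zeros of $P$ and their labels by $y\mapsto te^{\ii\xi}y$, and replace $S$ by $(te^{\ii\xi})^{q/2}S(t^{-1}e^{-\ii\xi}y)$. By \eqref{eq:wP} and \eqref{eq:DPhi}, the new path is
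\begin{equation}\label{eq:rotate}
\big(D_{ij}(\varphi+q\xi/2),\ t^{q/2}\,w_{ij}(\varphi+q\xi/2)\big)\ .
\end{equation}
Hence \eqref{eq:period} holds if and only if the triple is invariant under the rotation by $\xi=2\pi/n$. For $P$ this is the form \eqref{eq:P}, which is centred because $n\ge2$.

For such $P$, the expansion of $\sqrt P$ at infinity contains only the powers $y^{q/2-1-kn}$. Since $n\ge2$ is coprime to $q$, the equation $kn=q/2$ has no solution. Termwise integration therefore produces no logarithm, and gives a primitive which is admissible and invariant. Adding a non-zero constant to it destroys admissibility for odd $q$. For even $q$ it destroys invariance, because $e^{\ii\pi q/n}\ne1$. So $S$ is determined by $P$, and the bijection follows.

Finally, \eqref{eq:rotate} with $te^{\ii\xi}=\lambda^{1/n}$ is the rescaling of the coupling by $\lambda$. It sends $c_k$ to $\lambda^kc_k$.
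\end{proof}

\section{Chiral (1,3)-flows in minimal models}\label{sec:mm}

From now on $F$ is the semiring of topological defects of $M(p,q)$. Its basis consists of the $D_{(r,s)}$, with $(r,s)\sim(p-r,q-s)$. The invertible elements are $1$ and $G$, and $G=1$ only for $p=2$.

\subsection{The possible labels}

\begin{lemma}\label{lem:labels}
Labels of rank $m\ge3$ exist only for $m\in\{3,p,q\}$. With $\delta\in\{0,1\}$, they are given by $\Phi(2)=G^\delta$ for $m=3$, by $\Phi(r)=G^{\delta(r-1)}D_{(r,1)}$ for $m=p$, and by $\Phi(s)=G^{\delta(s-1)}D_{(1,s)}$ for $m=q$.
\end{lemma}

\begin{proof}
For $m=3$ the only condition is $\Phi(2)^2=1$. Let $m\ge4$, and write $[k]_m=\sin(\pi k/m)/\sin(\pi/m)$. The Frobenius--Perron dimension on $F$ is $d(D_{(r,s)})=[r]_p[s]_q$. By \eqref{eq:label}, the numbers $d(\Phi(r))$ form a positive eigenvector of the adjacency matrix of $A_{m-1}$ with eigenvalue $d(\Phi(2))$. Hence $d(\Phi(2))=2\cos(\pi/m)$, which lies strictly between $1$ and $2$.

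Every simple defect has dimension at least $1$, so $\Phi(2)$ is simple. Each of its factors $[r]_p$ and $[s]_q$ is either $1$ or at least $\sqrt2$, so exactly one of them differs from $1$. Moreover $[r]_p\ge2$ for $3\le r\le p-3$, and likewise for $[s]_q$. This leaves $\Phi(2)=G^\delta D_{(2,1)}$ with $m=p$, and $\Phi(2)=G^\delta D_{(1,2)}$ with $m=q$. The recursion \eqref{eq:label} determines the rest, and the resulting sequences are labels.
\end{proof}

\subsection{The standard solution}

\begin{lemma}\label{lem:standard}
Let $P=y^{p-2}(y^n+c_1)$ with $c_1\ne0$. After a rescaling of the coupling, the exponents of $\cX_s$ are those in \eqref{eq:standard}, and $\nu_s(\theta)$ is the number $\nu_v$ attached to the origin.
\end{lemma}

\begin{proof}
We use the variable $\theta$. Let $O$ be the image of $y=0$ in the tree. For all but finitely many $\theta$ it lies on exactly $p$ faces; for $p=2$ it is an interior point of an edge. Put $f_i=d_\varphi(0,y_i)-\rho_i$. As in Section~\ref{sec:class}, these functions are trigonometrically convex with finitely many kinks, and they obey the analogues of \eqref{eq:half} and \eqref{eq:period}. So $f_i(\theta)=f_0(\theta+2i\gamma)$ with $f_0$ of period $2\pi$.

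By \eqref{eq:adjacent}, $f_{a-1}+f_a$ is twice the distance from $O$ to the face $a$. Let $\Omega\subset\mathbb R/2\pi\mathbb Z$ be the set of $t$ such that $f_0$ has no kink in $(t,t+2\pi-2\gamma)$. By \eqref{eq:width}, $O$ lies on the face $a$ if and only if $\theta+2a\gamma\in\Omega$. This happens for $p$ of the $q$ faces, so integration over $\theta$ gives $|\Omega|=2\gamma$.

In particular $f_0$ has a kink. Suppose that $M$ of the arcs between consecutive kinks are longer than $2\pi-2\gamma$, and that they have total length $L\le2\pi$. Then $M\ge1$ and $2\gamma=L-M(2\pi-2\gamma)$, which forces $M=1$ and $L=2\pi$. So there is exactly one kink per period. Rescale the coupling so that it lies at $0$, with a jump of $2\alpha$ in the derivative. Continuity and $\sin(\alpha\pi)=\cos\beta\ne0$ then give $f_0=f$.

It follows that, for generic $\theta$, $O$ lies on the face $a$ exactly when $(\theta+2(a-1)\gamma,\theta+2a\gamma)$ contains a multiple of $2\pi$. The two leaves which define $\cX_s(\theta)$ correspond to the arguments $\theta\mp s\gamma$. The number of faces of $O$ between them is therefore $\nu_s(\theta)$.

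If $1\le\nu_s\le p-1$, the path between these leaves passes through $O$, and $x_s=f(\theta-s\gamma)+f(\theta+s\gamma)$. This covers all $\theta$ when $\pi<s\gamma<(p-1)\pi$. When $s\gamma<\pi$ it covers $|\theta|<s\gamma$, where the addition theorem turns the sum into the first line of \eqref{eq:standard}.

Next let $s\gamma<\theta\le\pi$, so that $\nu_s=0$. We must subtract twice the distance from $O$ to the path, which is the least value of $f_{a-1}+f_a$ over the faces between the two leaves. These values are $f(t-\gamma)+f(t+\gamma)=2\cos(\alpha(t-\pi))$, with $t$ running from $\theta-(s-1)\gamma$ to $\theta+(s-1)\gamma$. As $\alpha|t-\pi|<\frac\pi2$, the least is the first one. Hence
\[
x_s(\theta)=f(\theta+s\gamma)-f(\theta-(s-2)\gamma)=\frac{2\sin((s-1)\beta)}{\cos\beta}\cos(\alpha\theta)\ .
\]
Negative $\theta$ is symmetric. The case $s\gamma>(p-1)\pi$ follows from $w_{j,i+q}=w_{ij}$.
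\end{proof}

\subsection{The list of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
Write $P=y^kQ(y^n)$ with $Q(0)\ne0$, so that $k+n\deg Q=q-2$. By Lemma~\ref{lem:labels}, each zero of $P$ has order $1$, $p-2$ or $q-2$.

\smallskip\noindent
\emph{Case $\deg Q=0$.} The tree has a single vertex, all exponents vanish, and $\cX_s=[G^{\delta(s-1)}D_{(1,s)},0]$. The condition $J=G$ reads $G^{\delta q}=1$. This gives (a).

\smallskip\noindent
\emph{Case $\deg Q=1$.} Here $P=y^{p-2}(y^n+c_1)$, and rescaling acts transitively on $c_1\ne0$. For $p=2$ all labels are trivial, and Lemma~\ref{lem:standard} gives the standard solution. Let $p\ge3$. The origin carries $\Phi(r)=G^{\delta(r-1)}D_{(r,1)}$. The other $n$ zeros form one orbit and carry the same element $J=G^\epsilon$. The product condition says that $\delta p+\epsilon n$ is even. Since $p$ and $n$ are coprime, its solutions modulo $2$ are $(\delta,\epsilon)=(0,0)$ and $(n,p)$.

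To evaluate \eqref{eq:DPhi} we use
\[
\textstyle\sum_v\big(r_v(i,j)-1\big)=j-i-1\ .
\]
Indeed, the $j-i-1$ leaves between $i$ and $j$ lie on the branches which leave the path from $i$ to $j$ on its inner side. A vertex on the path starts $r_v-1$ such branches. A vertex within one of them raises its number of leaves by $m_v-2=r_v-1$. All other vertices have $r_v=1$.

The asymptotic defect of $\cX_s$ is therefore $G^{\epsilon(s-r_s)+\delta(r_s-1)}D_{(r_s,1)}$. The two choices of $(\delta,\epsilon)$ give \eqref{eq:standard} and \eqref{eq:twist}. For odd $p$ the two labellings differ at the non-zero roots. For even $p$ they can differ only at the origin, where they agree if and only if $GD_{(2,1)}=D_{(2,1)}$, that is, $p=4$. This gives (b).

\smallskip\noindent
\emph{Case $\deg Q\ge2$.} Now $k\le p-2-n$, so $p\ge4$ and $k\in\{0,1\}$. A non-zero root has order at most $\deg Q\le(q-2)/n$. Order $p-2$ would require $n(p-2)\le n+p-2$, that is, $(n-1)(p-3)\le1$. This leaves only $n=2$, $p=4$, which are not coprime. So $P$ is square-free. Since $p-2-k=n(\deg Q-1)$, the model is exceptional.

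Conversely, in an exceptional model $N\ge2$ and $k=q-2-Nn\in\{0,1\}$. The square-free polynomials \eqref{eq:P} then form a dense open subset of $\mathbb C^N$. Their zeros form $N$ orbits of size $n$ and $k$ orbits of size $1$. A labelling assigns $G$ to a union of orbits with an odd number of elements, and $1$ to the other zeros. An orbit of odd size exists, because $k=0$ and $n$ even would make $q$ even as well. So each such $P$ has $2^{N+k-1}$ labellings. This gives (c).
\end{proof}

\begin{example}
One of the additional solutions in $M(5,7)$ can be checked directly. Let $\cX'_s$ be the standard solution of $M(3,7)$, with its invertible defect $D_{(2,1)}$ replaced by the element $G$ of $M(5,7)$. The constants of the two models are related by $\alpha=2\alpha'=\frac74$ and $2\gamma=\gamma'+\pi$. Put
\[
\cX_s(\theta)=\cX'_s(2\theta+s\pi)\ .
\]
Then $W_{ij}(\theta)=W'_{ij}(2\theta)$, so this is a convex solution for $M(5,7)$. It belongs to $P=y(y^4+c_2)$. Here $\cX_2$ has anti-Stokes rays at $\theta=\pm\frac\pi2$, and its asymptotic defect is $1$ in both sectors. In the standard solution of $M(5,7)$, one of the two sectors of $\cX_2$ has the non-invertible defect $D_{(2,1)}$.
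\end{example}

\subsection{Application to the defect operators}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The operators satisfy \eqref{eq:Tsys}, and hence \eqref{eq:frieze}. Restrict them to a finite sum of the $\cH_\Delta$ on which $F$ acts faithfully. For almost every $\theta$, all the angles $\theta+k\gamma$ are good for all $s$. On such a ray a Ptolemy relation has the form
\[
e^{u_0R^\alpha}\big(D_0+o(1)\big)=e^{u_1R^\alpha}\big(D_1+o(1)\big)+e^{u_2R^\alpha}\big(D_2+o(1)\big)
\]
with non-zero $D_0,D_1,D_2\in F$.

If $\Rea u_1\ne\Rea u_2$, one term on the right is negligible, and $(u_0,D_0)$ agrees with the data of the other. Suppose that $\Rea u_1=\Rea u_2=x$. A trigonometric polynomial in $R^\alpha$ which tends to zero vanishes identically, and $D_1+D_2\ne0$. So $e^{-xR^\alpha}$ times the right hand side is bounded and does not tend to zero, which gives $\Rea u_0=x$. The same fact then forces $u_0=u_1=u_2$ and $D_0=D_1+D_2$. In both cases $(D_0,\Rea u_0)=(D_1,\Rea u_1)+(D_2,\Rea u_2)$ in $F_{\max}$.

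By Proposition~\ref{prop:PL} and continuity, the indicators therefore form a tropical path. By Lemma~\ref{lem:rigid}\,(ii) they have finitely many kinks per period. Between the kinks, Proposition~\ref{prop:PL} gives uniform convergence to a fixed topological defect. This proves $\alpha$-asymptotics and defines convex elements $\cX_s\in\cA(F)$.

The relations \eqref{eq:frieze} hold at almost every angle. Both sides consist of finitely many sinusoidal pieces with constant defects, so the relations hold at all but finitely many angles. Thus Theorem~\ref{thm:mm} applies. In case (a), Proposition~\ref{prop:PL} shows that $\cD_{(1,2)}(\lambda)$ is bounded, and so constant by Liouville's theorem. Case (c) requires an exceptional model in which all endpoints are invertible. Under the stated assumptions only (b) remains.
\end{proof}

\section{Outlook}\label{sec:outlook}

Several questions remain open.
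\begin{itemize}
\item The twist \eqref{eq:twist} and the solutions in Theorem~\ref{thm:mm}\,(c) satisfy all the relations \eqref{eq:frieze} and are convex. Excluding them needs further input. One endpoint in a sector where \eqref{eq:standard} and \eqref{eq:twist} differ decides the twist, and one non-invertible endpoint rules out (c).

\item Theorem~\ref{thm:flow} is conditional on (H1) and (H2). A derivation of these from the perturbation series would turn it into an unconditional description of the flows.

\item We have classified the possible images of the defects $D_{(1,s)}$. We have not decided which of them extend to homomorphisms on the whole Grothendieck semiring of perturbed defects.

\item Lemma~\ref{lem:rigid} uses only convexity and the existence, at each phase, of a cluster whose exponents change sign after half a period. It would be interesting to apply the same argument to the $E_7$ and $E_8$ T-systems found in \cite{AKRW2}.
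\end{itemize}

\end{document}
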